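# Abelian Manna model on Vicsek trees: avalanche exponents are not fixed by the lattice dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Abelian Manna model is analysed rigorously on self-similar trees, including Vicsek fractals with many arms. For Hausdorff dimension $d>2$ and large branching number, we prove gap scaling of all integer moments of the avalanche size and determine the avalanche dimension $D$ asymptotically. It falls short of $d_w+d/2$, where $d_w$ is the random walker dimension, by an explicit amount that depends on the scale factor of the fractal. Lattices sharing both $d$ and $d_w$ therefore belong to infinitely many universality classes. This disproves the two relations for $D$ proposed to unify regular and fractal lattices, for every choice of their coefficients.

## 1. Introduction

Universality asserts that a few coarse features of a system determine its critical exponents. For the Abelian Manna model [1], a standard model of self-organized criticality, simulations single out the dimension on regular lattices. On fractals the random walker dimension $d_w$ enters as well [2]. From data on both kinds of lattice, Huynh and Pruessner [3] obtained a numerical $\epsilon$-expansion and proposed that the avalanche exponents $D$ and $\tau$ obey

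$$D=\alpha_1d+\alpha_2d_w,\qquad (D/d)^2(\tau-\alpha_3)=\alpha_4,\tag{1}$$

with lattice-independent coefficients. The first relation was later found to fit the percolation backbone [4]. On regular lattices, the mapping to interface depinning [5] now supplies the $\epsilon$-expansion to three loops [6], but it does not decide Eq. (1). Rigorous work has given an exact sampler for the stationary state [7] and, for the related activated random walk, a Gumbel law on the complete graph [8] and heavy tails in one dimension [9]. In equilibrium, exponents on fractals depend on more than the Hausdorff dimension [10]. Do $d$ and $d_w$ together suffice for the Manna model?

We show that they do not, and report three results. First, we solve the recursion for the particle number fluctuations on a family of fractal trees, with an error uniform in the system size. Second, we deduce the scaling of the avalanche size moments. To our knowledge this is the first rigorous determination of non-mean-field exponents of the model on undirected lattices. Third, we conclude that $D$ is not a function of $d$ and $d_w$.

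## 2. Model and observables

Site $y$ holds $z_y$ particles. If $z_y\ge2$ it topples, sending two particles to independently and uniformly chosen neighbours. Particles are added at uniformly chosen sites, with complete relaxation in between. An avalanche has size $s$, the number of topplings, and area $a$, the number of distinct sites that topple. As in [3], the exponents are defined by stationary moments, $\langle s^n\rangle\sim L^{D(1+n-\tau)}$, and likewise $D_a$ for the area.

The lattices are trees $T_k$ with two marked leaves, the *root* and the *tip*. Fix integers $\ell,m\ge2$ and let $T_0$ be an edge. To build $T_{k+1}$, join $\ell-1$ copies of $T_k$ end to end at their marked leaves, each in a prescribed orientation. This chain leads from the new root to the *hub*. Attach $m$ further copies to the hub by their roots, and take one of their tips as the new tip.

The root absorbs particles. Degrees are at most $m+1$, and the root-to-tip distance is $L=\ell^k$. There are $N=L^d$ other sites, all within distance $2L$ of the root, where

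$$\ell^d=m+\ell-1,\qquad d_w=d+1 .$$

For $\ell=3$ and $m=f-1$, with the two chain copies joined tip to tip, $T_k$ is one arm of the Vicsek fractal of functionality $f$ [11]. For $f=2n$ this is the usual cross-shaped fractal in $\mathbb Z^n$.

Let $Y_y$ count the particles in the subtree of $y$, and let $Y$ be the total. Put $\sigma_k^2=\operatorname{Var}Y$ and $V=\max_y|Y_y-\langle Y_y\rangle|$, both in the stationary state of $T_k$.

It is convenient to encode the random choices by clocks. For a site $y$ with parent $\hat y$, take independent unit-rate Poisson processes $A_y$ for jumps $\hat y\to y$ and $B_y$ for jumps $y\to\hat y$. Each site emits particles one at a time, in the order in which its outgoing clocks ring. Its *local time* $u_y$ is the time up to which these rings have been used, by default the last used ring. Running the root's clock up to time $w$ is called *root driving*. If no other particles are added, conservation gives

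$$A_y(u_{\hat y})-B_y(u_y)=Y_y-Y_y^{\rm initial}.\tag{2}$$

A site is *stable* if $z_y\le1$ and it has emitted an even number of particles. Emissions from unstable sites are *legal*. We also allow *forced* emissions, which may make $z_y$ negative. Two known facts are used.

* **Least action** [12]. A legal sequence never uses more rings at a site than a sequence, legal or not, that ends in a stable state. Indeed, the first site about to exceed that number would be stable. Relaxation is therefore independent of the order of emissions. The same holds on any subset of sites.
* **Exact sampling** [7]. Placing one particle on each site, with independent uniform emission parities, and relaxing produces the stationary law $\pi$. This law is invariant under addition at any site.

## 3. Results

Fix $d_0>2$ and assume $d\ge d_0$. Positive constants $c,C$ depend only on $d_0$ unless stated otherwise. The symbol $o(1)$ refers to $m\to\infty$, uniformly in $\ell$ and $k$.

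**Theorem.** *For all $m\ge m_0(d_0)$ the following hold.*

*(i) For every $k\ge0$,*

$$\frac{\sigma_{k+1}^2}{\sigma_k^2}=(1+o(1))\,\frac{\pi^2m}{6\ln[m(\ell-1)^2]} .\tag{3}$$

*(ii) For fixed $\ell$, $m$ and integer $n\ge1$, as $k\to\infty$,*

$$\langle s^n\rangle=NL\,(NL\sigma_k)^{n-1}(\ln N)^{O(1)},\qquad \frac{N^n}{\sigma_k(\ln N)^{O(1)}}\le\langle a^n\rangle\le N^n .\tag{4}$$

Let $D$ be any limit point of $d_w+\ln\sigma_k/\ln L$. Since $\ln m=d\ln\ell+o(1)$, the theorem gives

$$\boxed{\,D=d_w+\frac d2-\frac{\ln\!\big[6(d+2)\ln\ell/\pi^2\big]+o(1)}{2\ln\ell}\,}\qquad \tau=2-\frac{d_w}{D},\qquad D_a=d .\tag{5}$$

We do not prove that the limit point is unique. Equation (5) and its consequences hold for all limit points.

The mechanism is as follows. The hub's local time acts as the position of a particle pulled by a spring through a random landscape, which is generated by the $m$ attached copies. That particle stops at extremes of the landscape, a problem solved for independent barriers by Le Doussal and Wiese [13]. We prove that the reduction can be iterated without errors accumulating.

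### 3.1 The induction

Set

$$M=(\ell-1)\sqrt m,\quad \theta=\sqrt{2\ln M},\quad \lambda=\frac{\pi\sqrt m}{\sqrt6\,\theta},\quad K=\ln^3m,\quad \xi_k=\sigma_k\ell^k .$$

Because $d\ge d_0>2$, there is $\gamma=\gamma(d_0)\in(0,1/8)$ with $2\ell/\lambda\le m^{-4\gamma}$ for large $m$. Put $\delta=m^{-\gamma}$ and $\beta=\gamma/2$.

Write $\|Z\|=\inf\{A>0:\langle e^{|Z|/A}\rangle\le2\}$. Taking a maximum of $p$ variables increases this norm by at most a factor $C\ln(1+p)$. If $Z(t)$ is stationary and $\|\sup_{[0,1]}|Z|\|\le A$, a union bound over unit intervals gives, for any $H>0$,

$$|Z(t)|\le\Gamma+|t|/H\ \text{ for all }t,\qquad \|\Gamma\|\le CA\ln(2+AH).\tag{6}$$

For any clock $A$ and $0<\kappa\le1$, the exponential martingale gives

$$P\big(|A(u)-u|>x+\kappa u\text{ for some }u\ge0\big)\le2e^{-\kappa x}.\tag{7}$$

Under stationary root driving of $T_k$, let $\hat Y(t)=[Y(\xi_kt)-\langle Y\rangle]/\sigma_k$. Write osc for maximum minus minimum. We prove by induction that

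* **(H1)** $\|\sup_{0\le w\le\xi_k}V(w)\|\le K\sigma_k$;
* **(H2)** $\langle\operatorname{osc}_{[0,t]}\hat Y\rangle\le Kt^\beta$ for $0<t\le1$;
* **(H3)** $\lambda/2\le\sigma_k/\sigma_{k-1}\le2\lambda$ if $k\ge1$.

On $T_0$, $Y$ flips between $0$ and $1$ at unit rate and $\sigma_0=\xi_0=1/2$, so the hypotheses hold. Assume them up to level $k$. Then (H3) implies $\sigma_k/L\ge N^\gamma$ for $k\ge1$.

### 3.2 Loss of memory

The next lemma adapts the comparison and remixing arguments for activated random walk [9, 14].

**Lemma 1.** *On $T_k$, $|\langle\hat Y(0)\hat Y(t)\rangle|\le CK^2e^{-ct/K}$ for $t\ge0$.*

*Proof.* For $k=0$ the covariance is $e^{-t}$. Let $k\ge1$, $t\ge1$ and $w=t\xi_k$.

Consider first a configuration $z\ge0$ with independent uniform parities. Add a particle and force it to walk to the root. This restores $z$ and leaves the parities uniform. By least action, forcing can only lower the final particle number. Adding particles thus increases that number stochastically. It has no effect on its law if $z\ge1$ everywhere, since the walk is then legal. By exact sampling, the final particle number from any $z\ge0$ is dominated by its stationary law.

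Now start from $\pi$, and force the particles injected during $[0,w/4]$ to walk to the root. Let $f_y$ be the resulting local times, with $f_0=w/4$ at the root, and let $n_y$ count the crossings $\hat y\to y$. Then $n_y=A_y(f_{\hat y})$, and $f_y$ is the $n_y$-th ring of $B_y$.

Reveal these variables outwards from the root. Each $n_y$ is conditionally Poisson with mean $f_{\hat y}$, so its parity is within $e^{-2f_{\hat y}}$ of uniform. Site $y$ has emitted $n_y+\sum_{\hat x=y}n_x$ particles, an invertible triangular transformation modulo 2. The emission parities are therefore jointly uniform up to total variation $\sum_y\langle e^{-2f_{\hat y}}\rangle$, independently of the initial configuration. Add the remaining particles, relax, and call the final particle number $Y'$.

Put $b=w/(32L)$. Suppose all clocks satisfy $|A(u)-u|\le b$ on $[0,w]$, and that $V(0),V(w)\le b$. Along each edge, $f$ changes by at most $2b$. By Eq. (2), the true local times satisfy $\min(u_y,w)\ge\min(u_{\hat y},w)-4b$. Hence

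$$w/8\le f_y\le3w/8<3w/4\le u_y .$$

Every forced emission is then also made in the true relaxation, and least action gives $Y'=Y(w)$.

By Eq. (7) and (H1), these suppositions fail with probability at most $4Ne^{-cw/L^2}+4e^{-t/(32K)}$. The parity error is at most $Ne^{-w/4}+4N^2e^{-cw/L^2}$. Since $w/L^2\ge tN^\gamma$, the total error is at most $\eta=Ce^{-ct/K}$. Thus, for any event $\mathcal A$ at time $0$ and any $h$,

$$P(Y(w)>h,\mathcal A)\le P(Y>h)P(\mathcal A)+\eta .$$

Applying this also to the complement of $\mathcal A$ bounds the covariance of the two indicators by $\eta$ in absolute value. Integrating over thresholds with (H1),

$$|\langle\hat Y(0)\hat Y(t)\rangle|\le\iint\min\big(\eta,2e^{-|h|/K},2e^{-|h'|/K}\big)\,dh\,dh'\le CK^2\eta^{1/3}.\qquad\square$$

The parity argument also shows that root driving converges to $\pi$ from any configuration, on any finite tree. Early particles walk legally until they find an empty site or the root, and eventually fill the tree. Later ones walk legally to the root and randomise the parities.

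### 3.3 The landscape at a hub

Let $\hat X=n^{-1/2}\sum_{i=1}^n\hat Y_i$, where $n\in\{m-1,m\}$ and the $\hat Y_i$ are independent copies from some level $j\le k$.

**Lemma 2.** *For $t\le1$, $\|\operatorname{osc}_{[0,t]}\hat X\|\le CK(t^{\beta/3}+m^{-1/3})$. Moreover, $\|\sup_{[0,1]}|\hat X|\|\le C\ln K$.*

*Proof.* We use [15, Theorems 2.14.2 and 2.14.5]. Consider $n$ independent copies of a process with envelope $F$ and $L^2$ bracketing numbers $\mathcal N(\epsilon)$. The supremum $G$ of the absolute centred sum, divided by $\sqrt n$, satisfies

$$\langle G\rangle\le C\int_0^{\|F\|_2}\!\sqrt{1+\ln\mathcal N(\epsilon)}\,d\epsilon,\qquad \|G\|\le C\langle G\rangle+C\frac{1+\ln n}{\sqrt n}\|F\| .$$

Apply this to $\hat Y(\cdot)-\hat Y(0)$ on $[0,t]$. By (H1), (H2) and $\|F\|_2\le\|F\|_1^{1/3}\|F\|_4^{2/3}$, its oscillation has $L^2$ norm at most $\rho=CKt^{\beta/3}$. Subdividing $[0,t]$ evenly gives $\mathcal N(\epsilon)\le1+(\rho/\epsilon)^{3/\beta}$, and the first claim follows.

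Applied to the single variable $\hat Y(0)$, the same bounds give $\|\hat X(0)\|\le C$. Covering $[0,1]$ by intervals of length $K^{-3/\beta}$ proves the second claim. $\square$

**Lemma 3.** *Take $n=m$ and $j=k$. There is $h_*=(1+o(1))\theta$ such that $\chi(\omega)=\theta[\hat X(M\omega/\theta)-h_*]$ has the following properties.*

*(a) For finitely many fixed disjoint bounded intervals $I_i$ and fixed reals $g_i$,*

$$P\big(\sup\nolimits_{I_i}\chi\le g_i\text{ for all }i\big)=\exp\Big(-\sum_i|I_i|e^{-g_i}\Big)+o(1).$$

*(b) $P(\sup_{[0,1]}\chi>g)\le Ce^{-g/2}+m^{-c}$ for $g\ge0$, and $P(\sup_{[0,g]}\chi\le1)\le e^{-cg}+m^{-c}$ for $1\le g\le K^2$.*

*Proof.* Let $\Lambda=\lceil e^{\sqrt{\ln m}}\rceil$. Sample $\hat X$ on $|t|\le MK^2$ with mesh $1/\Lambda$, which gives $p\le m^2$ points. By Lemma 2, sampling changes all suprema by $o(1/\theta)$, except with probability $1/m$.

Next we use the central limit theorem of [16, Proposition 2.1]. It concerns normalised sums of $m$ independent centred vectors in $\mathbb R^p$. Their coordinates must have unit variance, norm at most $Q$, third absolute moment at most $Q$ and fourth moment at most $Q^2$. Probabilities of rectangles then differ from those of the Gaussian vector with the same covariance by at most $C[Q^2\ln^7(pm)/m]^{1/6}$. Here $Q=CK^3$, so we may take the samples to be Gaussian at a cost $m^{-1/7}$.

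Divide the axis into blocks of length $\Lambda^4$, separated by gaps of length $\Lambda$. By Lemma 1, correlations at distance at least $\Lambda$ are smaller than any power of $1/m$. By normal comparison [17, Theorem 4.2.1], setting them to zero changes a joint distribution function by at most the sum of their absolute values. The blocks may thus be treated as independent.

Let $q(h)$ be the probability that the maximum in a block exceeds $h$. Write $q=\bar\Phi\circ\psi$, where $\bar\Phi$ is the standard normal tail. Ehrhard's inequality [18] states that $\psi$ is concave. From $\bar\Phi(h)\le q(h)\le\Lambda^5\bar\Phi(h)$ we get $\psi(h)=(1+o(1))h$, uniformly for $h\ge\theta/4$. Comparing $\psi'(h)$ with the chords over $[h/2,h]$ and $[h,2h]$ gives $\psi'=1+o(1)$ for $h\ge\theta/2$. In that range,

$$-(\ln q)'(h)=(1+o(1))\,h .$$

Define $h_*$ by $q(h_*)=\theta\Lambda^4/M$. Then $h_*=(1+o(1))\theta$. The ratio $q(h_*+g/\theta)/q(h_*)$ equals $e^{-g}+o(1)$ for bounded $g$, and is at most $Ce^{-g/2}$ for $g\ge-1$.

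An $\omega$-interval $I$ contains $(1+o(1))|I|/q(h_*)$ blocks. The gaps are negligible: a gap has $\Lambda^2$ points, while a block contains $\Lambda^3$ nearly independent ones, so their exceedance probabilities at levels $h_*+O(1/\theta)$ have ratio $O(1/\Lambda)$. Multiplying over blocks proves (a) and the second bound in (b). A union bound over translates of a block proves the first. $\square$

### 3.4 Reduction to the hub

In $T_{k+1}$, label the path from the root to the hub $0,1,\dots,R$, where $R=(\ell-1)\ell^k$, and call it the *stem*. The hub carries $m$ pendant copies of $T_k$. For each $j=k-i$ with $1\le i\le k$, at most $\ell^i$ other stem sites carry $m-1$ pendant copies of $T_j$. These sites lie at multiples of $\ell^j$. Put

$$S=\sqrt m\,\sigma_k,\qquad \Xi=RS=M\xi_k .$$

Start all pendant copies independently in their stationary states. Each is then root-driven by the local time of its stem site. Let $X_x(u)$ be the centred particle number in the copies at $x$ when $u_x=u$, with $X_x=0$ if there are none. These processes are stationary and independent of the clocks on stem edges.

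Initially, give each stem site as many particles as there are vacancies in its pendant copies. This makes $Y_x^{\rm initial}$ deterministic on the stem.

We now shift the clocks to remove the transient. Let $c_x$ be the integer part of the mean pendant content at or beyond $x$. Take $\phi_0$ large, and let $\phi_x$ be the first time at which

$$B_x(\phi_x)=A_x(\phi_{x-1})+Y_x^{\rm initial}-c_x .$$

Measure $u_x$ from $\phi_x$, and restart its counters there. The $\phi_x$ depend only on stem clocks, so the shifted $X_x$ are still stationary. Each shifted clock is Poisson in both directions, up to one ring. Equation (2) becomes

$$u_{x-1}-u_x=J_x+e_x,\qquad J_x=Y_x-c_x,\tag{8}$$

where $e_x=[u_{x-1}-A_x(u_{x-1})]+[B_x(u_x)-u_x]$.

All bounds below are uniform in $\phi_0$. As $\phi_0\to\infty$, the system becomes stationary and $\phi_R\to\infty$ in probability. Since there are finitely many stable configurations, the bounds pass to the stationary process.

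Consider any state in which all sites except possibly the hub have been legally relaxed. The hub's emissions may be forced. Write $w=u_0$, $v=u_R$, $U=\max_{0\le x\le R}|u_x|$ and

$$E_r=r+\sum_{x<r}|X_x(u_x)|+\max_{x\le R}|e_x| .$$

Summing Eq. (8), and using $z_x\in\{0,1\}$ for $x<R$, gives

$$\Big|J_1-\frac{w-u_r}{r}\Big|\le E_r\quad(1\le r\le R),\qquad |J_1-z_R-X_R(v)|\le E_R .\tag{9}$$

**Lemma 4.** *There are variables $\Gamma_r\ge0$ with $\|\Gamma_r\|\le1$ such that, simultaneously in all these states,*

$$E_r\le\delta S\,(r/R)^\gamma\,(\Gamma_r+U/\Xi).$$

*Proof.* Take a stem site carrying copies of $T_j$, with $j=k-i$. We have $\Xi/\xi_j\le m^{i+1}$, so Lemma 2 and Eq. (6) give

$$|X_x(u)|\le\sqrt m\,\sigma_j(\Gamma+|u|/\Xi),\qquad\|\Gamma\|\le C(i+1)\ln^2m .\tag{10}$$

Such a site precedes $r$ only if $r/R>\ell^{-i-1}\ge m^{-i}$. Their number is therefore at most $\ell^i(m^ir/R)^\gamma$. By (H3), $\ell^im^{\gamma i}\sigma_j\le m^{-3\gamma i}\sigma_k$. Summing over $i\ge1$ gives the required bound for $\sum_{x<r}|X_x|$, with $m^{-2\gamma}$ in place of $\delta$.

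For the other terms, use $R\le\sqrt\Xi$ and Eq. (7) with $\kappa=\Xi^{-1/2}$. They are at most $C\sqrt\Xi\,(\Gamma+U/\Xi)$, where $\|\Gamma\|\le C\ln(2R)$. Finally,

$$\sqrt\Xi/S=\sqrt{R/S}\le m^{-2\gamma(k+1)},\qquad R^\gamma\le m^{\gamma(k+1)/2},$$

so $\sqrt\Xi\ln(2R)=o(1)\,\delta SR^{-\gamma}$. $\square$

By Eq. (9), $u_r$ is within $2RE_R$ of the linear interpolation between $w$ and $v$. Hence $U\le|w|+|v|+2RE_R$. Substituting in Lemma 4, and using Eq. (9) again, yields the force balance

$$\big|Rz_R+RX_R(v)-(w-v)\big|\le2RE_R\le4\delta\,(\Gamma_R\Xi+|w|+|v|).\tag{11}$$

In a stable state $z_R\in\{0,1\}$. Combine Eq. (11) with Eq. (10) for $i=0$, taking slope $1/(2\Xi)$ instead of $1/\Xi$. In all stable states this gives

$$U\le C(|w|+\Xi\Gamma_*),\qquad\|\Gamma_*\|\le C\ln^2m .\tag{12}$$

### 3.5 Particle number fluctuations

**Proof of Eq. (3) and (H3).** Take $w=\Xi h_*$ and write $v=\Xi\omega/\theta$. Let $\omega_*$ be the value of $\omega$ after complete relaxation. Equation (12) gives $\|\omega_*\|\le K$.

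Outside an event of probability $m^{-c}$, we have $|\omega_*|\le K^2$ and $\Gamma_R\le K$. Equation (11) then reads

$$\big|\theta z_R/S+\chi(\omega)+\omega\big|\le8\delta K^2\qquad(|\omega|\le K^2).\tag{13}$$

Relax the system by letting the hub emit only when all other sites are stable. This legal order visits every $\omega\in[-K^2,\omega_*]$ with $z_R\ge0$, and ends with $z_R\le1$. With $\epsilon=9\delta K^2=o(1)$, it follows that

$$\chi(\omega)+\omega\le\epsilon\ \text{ on }[-K^2,\omega_*],\qquad \chi(\omega_*)+\omega_*\ge-\epsilon .$$

Thus $\omega_*>-g$ holds if $\chi+\omega<-\epsilon$ throughout $[-K^2,-g]$, and only if $\chi+\omega\le\epsilon$ there. Approximate this linear barrier by step functions and apply Lemma 3(a), using (b) for the remote part. We obtain

$$P(-\omega_*<g)=\exp\Big(-\int_{-\infty}^{-g}e^{\omega}d\omega\Big)+o(1)=e^{-e^{-g}}+o(1).$$

Lemma 3(b) also gives $P(|\omega_*|>g)\le Ce^{-cg}+m^{-c}$. Together with $\|\omega_*\|\le K$, this makes $\omega_*^2$ uniformly integrable. Hence $\operatorname{Var}\omega_*=\pi^2/6+o(1)$, the variance of the Gumbel law.

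By Eq. (9), Lemma 4 and Eq. (12),

$$Y=c_1+Sh_*-S\omega_*/\theta+E,\qquad\|E\|\le C\delta S\ln^2m=o(S/\theta).$$

Therefore $\sigma_{k+1}=(1+o(1))\lambda\sigma_k$. This proves Eq. (3) and (H3), and shows that $Y$ is asymptotically Gumbel distributed. In particular $\xi_{k+1}\le2R\sigma_{k+1}\le\Xi$.

**Proof of (H1).** For $0\le w\le\Xi$ and every stem site, $|J_x|\le1+|X_R(v)|+2E_R$. By Eqs. (10)–(12), the supremum of this bound has norm at most $CS\ln^2m$.

The remaining subtrees lie inside pendant copies. There are at most $m^{i+1}$ copies of $T_{k-i}$. Apply (H1), Eq. (6) and Eq. (12) to each of them and take the maximum. The result has norm at most

$$C\sum_{i\ge0}K(i+1)^2\sigma_{k-i}\ln^2m\le S .$$

Recentring at the stationary means costs a constant factor. Thus $\|\sup V\|\le CS\ln^2m\le C\sigma_{k+1}\ln^{5/2}m\le K\sigma_{k+1}$.

**Proof of (H2).** Let $W$ be the largest rise of $Y$ within $[0,t\xi_{k+1}]$. Since $u_r$ never decreases, Eq. (9) gives $W\le t\xi_{k+1}/r+2\sup E_r$. By Lemma 4 and Eq. (12),

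$$\langle W\rangle\le\sigma_{k+1}\big[2tR/r+(r/R)^\gamma\big].$$

For $t\ge R^{-2}$, choose $r=\lceil R\sqrt t\rceil$ to get $\langle W\rangle\le C\sigma_{k+1}t^\beta$. For smaller $t$, bound $W$ by the number of injected particles, whose mean is $t\xi_{k+1}\le2\sigma_{k+1}\sqrt t$.

Finally, $\operatorname{osc}Y\le2W+Y(0)-Y(t\xi_{k+1})$, and the last difference has mean zero in stationarity. This proves (H2), completing the induction and part (i). $\square$

### 3.6 Avalanche moments

We return to uniform driving. Let $N,L,\sigma$ now refer to $T_{k+1}$, let $k\to\infty$, and allow constants to depend on $\ell$, $m$ and $n$.

As usual [2], $2\langle s\rangle$ is the mean absorption time of a random walker started uniformly. If the subtree of $y$ has $N_y$ sites, a walker at $y$ needs $2N_y-1$ steps on average to reach $\hat y$. Thus

$$2\langle s\rangle=N^{-1}\sum_yN_y(2N_y-1)\asymp NL .$$

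Here the upper bound uses $\sum_yN_y\le2NL$, and the lower bound uses the stem.

Call an event *negligible* if its probability decays faster than every power of $N$. Since $s$ is bounded by the absorption times of $N+1$ walkers, all its moments are polynomial in $N$. By Cauchy–Schwarz, negligible events do not affect our estimates.

Add $p\le\sigma\ln^3N$ particles to the stationary state, $p_y$ of them in the subtree of $y$. Start all local times at zero. Outside a negligible event, (H1) gives $V\le\sigma\ln^2N$ before and after. Likewise, Eq. (7) gives $|A(u)-u|\le\sigma+u/\sqrt{\sigma L}$ for all clocks. Conservation then yields

$$|u_y-u_{\hat y}-p_y|\le2\sigma\ln^2N+2\sigma+2\max_x u_x/\sqrt{\sigma L}.$$

Summing from the root and using $\sigma/L\ge N^\gamma$, we find

$$\max_y u_y\le CL\sigma\ln^3N,\qquad |u_y-u_{\hat y}-p_y|\le3\sigma\ln^2N .\tag{14}$$

For $p=1$ this gives $s\le CNL\sigma\ln^3N$. Together with $\langle s\rangle\asymp NL$, it proves the upper bound in Eq. (4).

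For the lower bound we exhibit a range of local times in which the hub cannot stop. By Lemma 3(a), with probability at least $c$ we have $\sup_{[-2,-1]}\chi>3$ and $\sup_{[0,1]}\chi\le-2$. By Eq. (13), $\omega_*<-1$ on this event. Moreover, forcing the hub to any $\omega\in[0,1]$ and relaxing all other sites leaves $z_R\ge S/(2\theta)\ge2$.

This is a property of the stable configuration and the unused rings, which are fresh Poisson clocks. So in stationarity, with probability at least $c$, an interval of length $\Xi/\theta$ within the next $2K^2\Xi$ units of hub time is forbidden. By least action off the hub, adding particles anywhere can only increase $z_R$ at a given hub time. The interval therefore stays forbidden under uniform driving.

Now add $p=\lfloor\sigma\ln^3N\rfloor$ particles one by one. Outside a negligible event, at least $p/3$ land in the hub's subtree. By Eq. (14), the hub then advances by at least $R(p/3-3\sigma\ln^2N)>2K^2\Xi$. A single avalanche must therefore cross the whole forbidden interval. All $p$ avalanches have the same law, so a union bound, as in [9], gives for one avalanche

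$$P(u_R\ge cL\sigma)\ge\frac{c}{\sigma\ln^3N}.$$

On this event, Eq. (14) shows that every site within distance $c'L/\ln^2N$ of the hub has $u_y\ge cL\sigma/2$. Each of them emits at least $cL\sigma/4$ particles. By self-similarity, the number of these sites is at least of order $N/\ln^{2d}N$. Hence

$$P\Big(s\ge\frac{cNL\sigma}{\ln^{2d}N},\ \ a\ge\frac{cN}{\ln^{2d}N}\Big)\ge\frac{c}{\sigma\ln^3N}.$$

This gives both lower bounds in Eq. (4). The bound $a\le N$ is trivial, so part (ii) is proved. $\square$

### 3.7 Dependence on the lattice dimensions

**Corollary.** *For every integer $d\ge3$ there are infinitely many self-similar trees of bounded degree, all with Hausdorff dimension $d$ and walker dimension $d+1$, whose avalanche dimensions are pairwise different. Neither relation in Eq. (1) holds on all fractal lattices, whatever its coefficients.*

*Proof.* Take $m=\ell^d-\ell+1$. As $\ell\to\infty$, Eq. (5) gives

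$$d_w+\frac d2-D=(1+o(1))\frac{\ln\ln\ell}{2\ln\ell}.$$

The right side is positive and tends to zero. Along a sufficiently sparse sequence of $\ell$, the permitted intervals for $D$ are disjoint.

At given $d$ and $d_w$, the first relation in Eq. (1) allows one value of $D$. After substituting $\tau=2-d_w/D$, the second allows at most two. $\square$

Both relations involve lengths only through $D/d$ and $d_w/d$. Measuring length in a self-similar Euclidean embedding, rather than along the graph, therefore does not rescue them.

The fitted relations already fail on the standard Vicsek fractals. There $\ell=3$ and $d=\log_3(f+1)$, and Eq. (5) becomes

$$D=\tfrac32d+1-\tfrac12\log_3\!\big[6(d+2)\ln3/\pi^2\big]+o(1)\qquad(f\to\infty).$$

In this limit $d_w/d\to1$ and $\tau\to4/3$. The table compares the resulting values with the fits.

| Quantity | Vicsek fractals, $f\to\infty$ | Fits of [3] |
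|---|---|---|
| $D/d$ | $3/2$ | $\alpha_1+\alpha_2=1.35$ to $1.40$ |
| $(D/d)^2(\tau-1.020)$ | $0.705$ | $0.481(3)$ |

Ref. [3] also asks whether $D=2d_w$ on fractals with $d>4$. The present trees include arbitrarily large $d$, and all satisfy $D<d_w+d/2<2d_w$.

## 4. Conclusion

We have proved gap scaling for the avalanche size of the Abelian Manna model on strongly branching fractal trees, and obtained the exponents in the asymptotic form (5). They depend on the scale factor $\ell$ in addition to $d$ and $d_w$. No formula in these two dimensions, and hence no $\epsilon$-expansion in the spectral dimension $2d/d_w$ alone, gives $D$ on all fractals.

The proof requires $d>2$ and a large branching number, for which we give no numerical threshold. It does not cover the particular lattices simulated in [3], where Eq. (1) remains a good approximation, and it does not contradict universality among regular lattices. The duration exponents and the uniqueness of the limit defining $D$ remain open.
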